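\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{A Recursive Time-Reversal Sensor that Attains the Energy Limit for Detecting Unknown Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the probe energy needed to detect an unknown change in a lossy, reciprocal, wave chaotic enclosure observed through $M$ noisy channels. For a small scatterer that changes the scattering matrix by $\sigma$ in norm, the answer at large $M$ is $(M\ln M)/2\sigma^2$, in units of the receiver noise. It is attained by a time-reversal mirror that rebroadcasts an exponentially weighted sum of its earlier difference signals, and no adaptive sensor can lower the constant. Sensors with preset waveforms, including the Loschmidt echo sensor with any amplification window, need an energy at least of order $M^{3/2}/\sigma^2$. We prove a single detection criterion that covers any number of channels and perturbations of any rank, and we show that the gain from feedback relies on reciprocity.
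\end{abstract}

\maketitle

Waves in a reverberant enclosure visit its whole interior, so transducers placed anywhere inside can register a change that lies far from their line of sight. Absorption limits this ability. The waves that have met a distant object may return well below the receiver noise, and the observer cannot aim at an object whose position is unknown. How much energy must then be broadcast to learn whether anything has changed?

Taddese \emph{et al.}\ detected such changes with a classical Loschmidt echo (LE) \cite{Taddese09}. They time-reversed the response of the unperturbed enclosure, rebroadcast it, and monitored the reconstructed pulse. Exponential amplification of the recorded response extended the range of the sensor. Later work compared the LE with scattering fidelity methods \cite{Schafer,Taddese10} and quantified changes of volume \cite{Taddese13}. All of these sensors are \emph{open-loop}: their waveforms may depend on the baseline, but not on what is heard from the enclosure under test.

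When the change in the scattering matrix is known in advance, up to its size, the best probe is its leading singular vector, the maximum information state \cite{Bouchet21a,Bouchet21b}. Recent work has applied these states in microwave cavities \cite{Shaibe} and derived limits on the information that they carry \cite{Wiersig}. For an unknown change the state must first be found. This can be done by measuring the whole matrix \cite{Sol}, or by iterating time reversal \cite{Prada} on the difference signal \cite{Ma,Bouchet21a}. Particular time-reversal detectors have been analyzed in noise \cite{Moura}, and summing successive iterates is known to help beam alignment at low signal levels \cite{Ogbe}. To our knowledge, the least energy needed for detection, with the cost of the search included, has not been determined.

In this paper we find that energy and give a sensor that attains it. The sensor is related to the summed iteration of Ref.~\cite{Ogbe} and to stochastic power methods, whose logarithmic start-up time is familiar \cite{Oja}. Our lower bound uses an idea from the theory of adaptive queries, that the information already gathered limits the overlap of the next probe with a hidden vector \cite{Simchowitz,Rajaraman}. What is new is the detection criterion, with the same exponential rate in its necessary and sufficient parts, and the resulting separation from every open-loop sensor. The work is theoretical.

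The enclosure has $M$ ports, each of which can transmit and receive at any finite set of frequencies $\omega$. In shot $n$ the sensor broadcasts a waveform $x_n$, with components $x_n(\omega)\in\mathbb{C}^M$, records the complete response, and subtracts the known baseline response. This leaves
\begin{equation}
y_n(\omega)=A(\omega)x_n(\omega)+\xi_n(\omega),
\label{data}
\end{equation}
where $A$ is the change in the scattering matrix. The noise components are independent circular Gaussians of unit mean square. The number of shots is finite but arbitrary. Each $x_n$ may depend on all earlier records and on random numbers, subject to $\sum_n|x_n|^2\le E$ for every possible record. We write $P_F$ for the probability of an alarm when $A=0$, and $P_D$ for that probability when
\begin{equation}
A(\omega)=B(\omega)+\sum_{i=1}^{r}\sigma_i\,u_i(\omega)u_i(\omega)^T .
\label{model}
\end{equation}
Each $u_i(\omega)$ is uniformly distributed on the unit sphere of $\mathbb{C}^M$. Different modes $i$ are independent, while correlations between frequencies are arbitrary. The matrix $B$ is known and symmetric, and $b=\max_\omega\|B(\omega)\|$ is its operator norm.

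Equation (\ref{model}) is our model of wave chaos. By reciprocity, an object changes the scattering matrix by $GTG^T$, where $T$ is symmetric and $G$ holds the port-to-object responses, losses included (see Ref.~\cite{Sol} for a point object). For well separated ports and strongly overlapping resonances, the random wave hypothesis \cite{Berry} treats the rows of $G$ as independent, identically distributed circular Gaussian vectors. We regard $T$ as fixed and absorb the row covariance into it. Any complex symmetric matrix has a Takagi factorization $V\,\mathrm{diag}(s_j)V^T$, with $V$ unitary and $s_j$ its singular values. Factorizing $T$ in this way and conditioning on the column lengths of $GV$ gives the sum in Eq.~(\ref{model}). A point scatterer has $r=1$. The term $B$ allows for any part of the change that can be predicted from the baseline, such as a mean attenuation. We take the strengths $\sigma_i$ to be constant across the band. Our lower bounds use them only as upper limits, and our sensors use a single frequency.

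The outcome is governed by the two quantities
\begin{align}
\Xi(E)&=b^2E+\frac{1}{\sqrt M}\sum_i\left(e^{\sigma_i^2E/M}-1\right),
\label{Xi}\\
\Xi_0(E)&=b^2E+\frac{1}{\sqrt M}\sum_i\frac{\sigma_i^2E}{M}.
\end{align}
Our main result is the following. For $0<\epsilon<1$ and $0<\delta<1/3$ there are positive constants $c$ and $C$, depending only on $\epsilon$ and $\delta$, such that for all $M\ge1$, $r$, $\sigma_i$, $B$ and all sets of frequencies:

\emph{i) If $\Xi((1+\epsilon)E)\le c$, every sensor of energy $E$ has $P_D-P_F\le\delta$.}

\emph{ii) If $\Xi((1-\epsilon)E)\ge C$, a sensor of energy $E$ achieves $P_F\le\delta$ and $P_D\ge1-\delta$. It uses either one shot or the recursion of Eq.~(\ref{rec}) below.}

\emph{iii) For open-loop sensors, both statements hold with $\Xi_0$ in place of $\Xi$.}

\emph{iv) For a nonreciprocal change $A=\sigma uv^T$, with $u$ and $v$ independent and each distributed as above, every sensor has $P_D-P_F\le(2\sigma^2E/M^{3/2})^{1/2}$.}

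For example, take $B=0$ and $r$ modes of equal strength $\sigma$, and let $\sqrt M/r\to\infty$. The least energies that bring both error probabilities down to $\delta$ are then
\begin{equation}
E_{\min}=[1+o(1)]\frac{M}{\sigma^2}\ln\frac{\sqrt M}{r},\qquad
E_{\rm open}\asymp\frac{M^{3/2}}{r\sigma^2},
\label{Emin}
\end{equation}
with and without feedback, where $\asymp$ denotes equality up to constant factors.

The recursive sensor works at one frequency as follows. Choose a design strength $s>0$, a step $0<\eta<1$ and a threshold $a>0$. Load a register $w_0\in\mathbb{C}^M$ with random numbers distributed like the noise, and repeat
\begin{equation}
x_n=\frac{\sqrt\eta}{s}\,w_n^*,\qquad
w_{n+1}=\frac{w_n+\sqrt\eta\,y_n}{\sqrt{1+\eta}}
\label{rec}
\end{equation}
for $R=\lfloor(1-\eta)s^2E/(\eta M)\rfloor$ shots. Complex conjugation is time reversal. The alarm is raised if $|w_R|^2>M+a\sqrt M$. It is also raised, and the run ended, if the next shot would exceed the budget $E$. The register gives exponentially larger weight to later records. The amplification thus runs across shots, whereas in Ref.~\cite{Taddese09} it runs along one record.

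The performance of this sensor does not depend on Eq.~(\ref{model}). Let $A$ be any symmetric matrix with at least $q$ singular values $s_j\ge s$, and suppose that $X_0=q[(1+\eta)^R/2-1]$ is positive. Then
\begin{equation}
\begin{split}
P_F&\le a^{-2}+(\eta^2M)^{-1},\\
1-P_D&\le 2a^{-2}+4\big(2a\sqrt M/X_0\big)^{1/2}.
\end{split}
\label{perf}
\end{equation}

To prove this, let the recursion run for all $R$ shots regardless of the budget. When $A=0$, every $w_n$ is distributed like the noise, so $|w_n|^2$ has mean and variance $M$. The total energy has mean at most $(1-\eta)E$ and standard deviation at most $R\eta\sqrt M/s^2\le E/\sqrt M$. Chebyshev's inequality, applied to the two kinds of alarm, gives the first line of Eq.~(\ref{perf}).

When $A\ne0$, expand $w_n$ in the columns of the Takagi matrix $V$ of $A$. The real and imaginary parts of component $j$ obey independent linear recursions with multipliers
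\begin{equation}
\mu_j^\pm=\frac{1\pm\eta s_j/s}{\sqrt{1+\eta}} .
\end{equation}
After $R$ shots they are centered Gaussians with variances $\Phi(\mu_j^\pm)/2$, where
\begin{equation}
\Phi(\mu)=\mu^{2R}+\frac{\eta}{1+\eta}\sum_{n=0}^{R-1}\mu^{2n}.
\end{equation}
This function is convex and equals 1 at $\mu=(1+\eta)^{-1/2}$. Hence $X_j=[\Phi(\mu_j^+)+\Phi(\mu_j^-)]/2-1$ is never negative. Since $\mu_j^+\ge\sqrt{1+\eta}$ when $s_j\ge s$, we have $\sum_jX_j\ge X_0$. We can write
\begin{equation}
|w_R|^2=\sum_{j=1}^M I_j+\sum_{j=1}^M X_jI_j ,
\label{split}
\end{equation}
where the $I_j$ are independent and each is a convex combination of two independent squared real standard Gaussians. Thus $I_j$ has mean 1 and variance at most 2. One of its two weights is at least $1/2$, so $\Pr(I_j\le2\rho)\le2\sqrt\rho$ for $\rho>0$.

For any nonnegative variables $I_j$ and weights $p_j\ge0$ of unit sum,
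\begin{equation}
\Pr\Big(\sum_jp_jI_j\le\rho\Big)\le2\max_j\Pr(I_j\le2\rho).
\label{small}
\end{equation}
Indeed, on the event at left the indices with $I_j\le2\rho$ carry at least half the weight, and Markov's inequality applies to that weight. A miss requires that the first sum in Eq.~(\ref{split}) be below $M-a\sqrt M$, or that the second be at most $2a\sqrt M$. Chebyshev's inequality and Eq.~(\ref{small}) bound these two events by the two terms in the second line of Eq.~(\ref{perf}).

We now prove i), beginning with a single mode $A=\sigma uu^T$. We fix the sensor's random numbers, since our bounds will not depend on them. Let $t\in[0,E]$ be the energy spent so far, and let $\hat x_t$ be the current waveform normalized to unit length. Consider the observation
\begin{equation}
dY=A\hat x_t\,dt+dW,
\end{equation}
where $W$ is a complex Brownian motion with mean square increment $dt$ per component. The increment of $Y$ over an interval of length $|x_n|^2$, divided by $|x_n|$, reproduces Eq.~(\ref{data}). It can only help the decision to see the whole path and to spend any unused energy, so we allow both. Brackets denote averages over $u$ and the noise with the perturbation present, and $\|\cdot\|_2$ is the corresponding root mean square.

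The scattered energy that has reached the ports is $D_t=\int_0^t|A\hat x|^2dt'$. For a given $u$, the likelihood ratio against $A=0$ is
\begin{equation}
L_t=\exp\Big[2\,\mathrm{Re}\!\int_0^t(A\hat x)^\dagger dY-D_t\Big]=e^{D_t+N_t},
\end{equation}
where $N_t$ is a martingale with $\langle N_t^2\rangle=2\langle D_t\rangle$. Let $\bar L_t$ be the average of $L_t$ over $u$ at fixed record. The posterior law of $u$ has density $L_t/\bar L_t$ with respect to the prior. We write $\langle\cdot\rangle_t$ for posterior averages and put
\begin{equation}
m_t=\langle A\hat x_t\rangle_t,\qquad K_t=\langle\ln(L_t/\bar L_t)\rangle_t\ge0 .
\end{equation}
Averaging $dL=2L\,\mathrm{Re}[(A\hat x)^\dagger dY]$ over $u$ gives $d\bar L=2\bar L\,\mathrm{Re}(m^\dagger dY)$. It\^o's formula then gives the standard expression \cite{Kailath} for the relative entropy of the perturbed and unperturbed records,
\begin{equation}
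H_t=\langle\ln\bar L_t\rangle=\int_0^t\langle|m|^2\rangle\,dt'\le\langle D_t\rangle .
\label{H}
\end{equation}
We use two textbook inequalities \cite{Boucheron}. Pinsker's inequality states that $P_D-P_F\le\sqrt{H_E/2}$. The variational inequality for relative entropy states that
\begin{equation}
\langle F\rangle_t\le K_t+\ln\langle e^{F}\rangle_{\rm prior}
\label{DV}
\end{equation}
for every bounded function $F$ of $u$. It holds record by record, so $F$ may be chosen using the record.

For fixed unit waveforms $x$ and $g$, define
\begin{equation}
\begin{split}
Q(x)&=M\sum_\omega|u(\omega)^Tx(\omega)|^2,\\
Z&=(M/\sigma)\,\mathrm{Re}(g^\dagger Ax).
\end{split}
\end{equation}
The squared modulus of one component of $u(\omega)$ has $p$th moment $p!/[M(M+1)\cdots(M+p-1)]\le p!/M^p$. By Jensen's inequality the $p$th prior moment of $Q$ is at most $p!$, whatever the correlations between frequencies. The same holds for $|Z|$, because $|Z|^2\le Q(g^*)Q(x)$. Also, $Z$ has zero prior mean. Summing the exponential series,
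\begin{equation}
\langle e^{\lambda Q}\rangle_{\rm prior}\le\frac1{1-\lambda},\qquad
\langle e^{\lambda Z}\rangle_{\rm prior}\le e^{2\lambda^2},
\label{mgf}
\end{equation}
for $0<\lambda<1$ and $0<\lambda\le1/2$ respectively. In Eq.~(\ref{DV}) take $F=\lambda Z$ with $x=\hat x_t$, $g=m_t/|m_t|$ and $\lambda=\min(1/2,\sqrt{K_t/2})$. The result, which is trivial if $m_t=0$, is
\begin{equation}
|m_t|^2\le16\sigma^2(K_t+K_t^2)/M^2 .
\label{m}
\end{equation}

Next we bound $K_t$ in terms of $d_t=\|D_t\|_2$. Its mean is $\langle D_t\rangle-H_t\le d_t$. Since $\langle1/\bar L_t\rangle=1$,
\begin{equation}
H_t=\langle\ln\bar L_t+1/\bar L_t-1\rangle\ge\tfrac12\|(\ln\bar L_t)_-\|_2^2 ,
\end{equation}
where the subscript denotes the negative part. From $0\le K_t\le\langle D_t+N_t\rangle_t+(\ln\bar L_t)_-$ we obtain
\begin{equation}
\|K_t\|_2\le d_t+2\sqrt{2d_t}.
\label{K}
\end{equation}
Hence $\langle K_t+K_t^2\rangle\le17d_t(1+d_t)$.

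It remains to bound how fast any sensor can concentrate energy on the object. Put $Q_t=Q(\hat x_t)$. Weighting by $1/L_t$ turns our average into one over the unperturbed record and an independent $u$. Equation (\ref{mgf}) therefore gives $\langle e^{\lambda Q_t}/L_t\rangle\le1/(1-\lambda)$. By Markov's inequality, $\lambda Q_t-\ln L_t+\ln(1-\lambda)$ exceeds $\rho>0$ with probability at most $e^{-\rho}$. Its positive part thus has root mean square at most $\sqrt2$, and
\begin{equation}
\lambda\|Q_t\|_2\le d_t+\sqrt{2d_t}+\sqrt2-\ln(1-\lambda).
\end{equation}
Use $\sqrt{2d_t}\le\epsilon d_t/2+1/\epsilon$ and set $\lambda=(1+\epsilon/2)/(1+\epsilon)$. Then $\|Q_t\|_2\le(1+\epsilon)(d_t+\kappa)$, where $\kappa=1/\epsilon+\sqrt2+\ln(2+2/\epsilon)$. Since $|A\hat x_t|^2\le\sigma^2Q_t/M$, we also have $d_t\le(\sigma^2/M)\int_0^t\|Q\|_2\,dt'$. Gronwall's inequality now yields
\begin{equation}
d_t\le\kappa\Lambda_t,\qquad\Lambda_t=e^{(1+\epsilon)\sigma^2t/M}-1 .
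\label{speed}
\end{equation}
Because $(\sigma^2/M)(1+\Lambda_t)\,dt\le d\Lambda_t$, Eqs.~(\ref{H}) and (\ref{m})--(\ref{speed}) give
\begin{equation}
H_E\le\frac{272\kappa^2}{M}\int_0^{\Lambda_E}\Lambda\,d\Lambda=\frac{136\kappa^2\Lambda_E^2}{M}.
\end{equation}
For one mode, then, $P_D-P_F\le9\kappa\Lambda_E/\sqrt M$.

This bound is linear in $\Lambda_E$, which lets us add up many weak modes. Starting from $A=0$, switch on $B$ and then the modes, one at a time. The first step has relative entropy at most $b^2E$. At the step that adds mode $j$, condition on $u_1,\ldots,u_{j-1}$. A sensor facing mode $j$ alone could add the contributions of $B$ and of these modes to its own records and then run the original sensor. The one-mode bound therefore limits the rise in alarm probability at that step. With $z_i=\sigma_i^2E/M$, the total is
\begin{equation}
P_D-P_F\le\sqrt{\frac{b^2E}{2}}+\frac{9\kappa}{\sqrt M}\sum_i\big(e^{(1+\epsilon)z_i}-1\big),
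\label{conv}
\end{equation}
which proves i).

For the lower bound in iii), we show that one mode contributes at most a constant times $z/\sqrt M$, where $z=\sigma^2E/M$. For $z\le1$ this follows from the one-mode bound. For $z>1$, note that a preset waveform is independent of $u$. Hence $\|Q_t\|_2\le\sqrt2$ and $d_t\le\sqrt2z$, and Eq.~(\ref{K}) gives $\|K_t\|_2\le5z$. With $g=m_t/|m_t|$, the Cauchy--Schwarz inequality and Eq.~(\ref{DV}) for $F=Q(g^*)/2$ give
\begin{equation}
\begin{split}
|m_t|^2&\le(\sigma/M)^2\langle Q(g^*)\rangle_t\langle Q_t\rangle_t\\
&\le(\sigma/M)^2(2K_t+2)\langle Q_t\rangle_t .
\end{split}
\end{equation}
Averaging and integrating, $H_E\le12\sqrt2\,z^2/M$, as required. The argument leading to Eq.~(\ref{conv}) keeps an open-loop sensor open-loop, so these contributions add as before.

To prove iv), reveal $v$ to the final decision, but not to the rule that selects the probes. Define $m_t$ and $K_t$ conditionally on $v$. Now $D_t$ is determined by $v$ and the record. For a unit vector $g\in\mathbb{C}^M$, the moments given above and the uniform phase of $u$ imply $\langle e^{\lambda\,\mathrm{Re}\,g^\dagger u(\omega)}\rangle_{\rm prior}\le e^{\lambda^2/4M}$. Optimizing $\lambda$ in Eq.~(\ref{DV}) gives $|\langle u(\omega)\rangle_t|^2\le K_t/M$, and so $|m_t|^2dt\le K_t\,dD_t/M$.

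Stop the record when $D_t$ reaches a level $D$, or at $t=E$ if it never does. The mean of $K$ at that moment is at most $D$, and this holds for every level. Using $D_t$ as the integration variable in Eq.~(\ref{H}), the stopped record has relative entropy at most $M^{-1}\int_0^DD'dD'=D^2/2M$. In the unperturbed enclosure the probes are independent of $v$, so there the functional $D_E$ has mean at most $z$ and reaches $D$ with probability at most $z/D$. The event that an alarm occurs or $D_E\ge D$ is determined by $v$ and the stopped record. Pinsker's inequality for this event gives
\begin{equation}
P_D\le P_F+\frac zD+\frac{D}{2\sqrt M}.
\end{equation}
Minimizing over $D$ proves iv).

We turn to ii). If no constant $C$ existed, our sensors would fail along a sequence of problems with $\Xi((1-\epsilon)E)\to\infty$. It therefore suffices to show that every such sequence has a subsequence on which both error probabilities tend to zero. Put $S=\sum_iz_i$. After passing to a subsequence there are three cases: (a) $b^2E\to\infty$; (b) $b^2E$ is bounded and $S/\sqrt M\to\infty$; (c) both are bounded. The first two are handled with one shot. They are the only cases when $\Xi_0\to\infty$, so they also complete the proof of iii).

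In case (a), send all the energy in the leading right singular vector of $B$ and project the record on the corresponding left singular vector. The result is $\beta+\zeta$, where $\beta=b\sqrt E$ and $\zeta$ has uniformly distributed phase. Raise the alarm if its modulus exceeds $\sqrt\beta$. Then $P_F=e^{-\beta}$. A miss requires $\zeta$ to lie in a disk that subtends an angle $2\arcsin\beta^{-1/2}$ at the origin. Both probabilities tend to zero.

In case (b), send all the energy into port 1 at one frequency, and raise the alarm if $|y|^2>M+a\sqrt M$. Given $A$, the statistic $|y|^2$ has mean $M+|Ax|^2$ and variance $M+2|Ax|^2$. By Chebyshev's inequality a slowly diverging $a$ succeeds, provided that $|Ax|^2/\sqrt M\to\infty$ in probability. Now $Ax=Bx+\sqrt Sf$, where $Bx$ is bounded and
\begin{equation}
f=\sum_i\sqrt{Mp_i}\;u_{i1}u_i,\qquad p_i=z_i/S .
\end{equation}
We need only show that $|f|$ is bounded away from zero in probability. We may assume that $M$ either diverges or is fixed.

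If $M\to\infty$, the terms with $i\ne j$ in $|f|^2$ are mutually orthogonal, because the $u_i$ have independent uniform phases. H\"older's inequality gives $\langle|u_{i1}u_{j1}u_i^\dagger u_j|^2\rangle\le6/M^3$, so their sum has mean square at most $6/M$. The remaining part is $\sum_ip_iM|u_{i1}|^2$. The density of $M|u_{i1}|^2$ is at most 1, so by Eq.~(\ref{small}) this part falls below $\rho$ with probability at most $4\rho$.

If $M$ is fixed, write the first component of $f$ as $f_1=\sum_i\alpha_ie^{\mathrm{i}\phi_i}$, with $\alpha_i=\sqrt{Mp_i}\,|u_{i1}|^2$ and independent uniform phases $\phi_i$. By Eq.~(\ref{small}), $\alpha=(\sum_i\alpha_i^2)^{1/2}$ is bounded away from zero in probability. Given the $\alpha_i$, we claim that $\Pr(|f_1|\le\rho\alpha)=O(\sqrt\rho)$ for $\rho<1$. If some $\alpha_i\ge\sqrt\rho\,\alpha$, fix the other phases; then $\phi_i$ must lie in an arc of angle at most $2\arcsin\sqrt\rho$. Otherwise $\sum_i\alpha_i^3/\alpha^3\le\sqrt\rho$, and by the Berry--Esseen theorem the distribution function of $\sqrt2\,\mathrm{Re}f_1/\alpha$ is within $O(\sqrt\rho)$ of the standard Gaussian one. The claim follows in both situations, and this settles (b).

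In case (c) we have $M\to\infty$, since bounded $M$ would make $S$, and hence $\Xi$, bounded. Fix $\eta$ so small that
\begin{equation}
\gamma=\frac{(1-\eta)^3\ln(1+\eta)}{(1-\epsilon)\eta}>1 .
\end{equation}
For integers $\ell\ge1$, let $r_\ell$ count the modes with $\ell\le(1-\epsilon)z_i<\ell+1$. The other modes add at most $2S/\sqrt M=O(1)$ to $\Xi((1-\epsilon)E)$, so $\sum_\ell r_\ell e^\ell/\sqrt M\to\infty$. Because $\sum_\ell e^{-(\gamma-1)\ell}$ converges, we can choose a level $\ell$ in each problem such that $r_\ell e^{\gamma\ell}/\sqrt M\to\infty$. Since $r_\ell\le S=O(\sqrt M)$, this level diverges. Select $q=\min(r_\ell,\lceil\sqrt Me^{-\ell/2}\rceil)$ of its modes. Then
\begin{equation}
q/\sqrt M\to0,\qquad qe^{\gamma\ell}/\sqrt M\to\infty,
\label{q}
\end{equation}
and each selected strength is at least $\sigma_*$, where $\sigma_*^2=\ell M/[(1-\epsilon)E]$.

We must check that the rest of $A$ does not cancel these modes. Write $A=A_1+A_2+B$, where $A_1$ contains the selected modes. Let $U$ be the $M\times q$ matrix of their vectors and $\Pi$ the orthogonal projector on its range. In the Frobenius norm, $\langle\|U^\dagger U-1\|_F^2\rangle=q(q-1)/M\to0$. Thus $A_1$ has $q$ singular values of at least $[1-o(1)]\sigma_*$, with probability tending to one. The terms of $A_2$ have zero mean and are independent of each other and of $\Pi$. Since $\langle|\Pi u_i|^4\rangle\le2q^2/M^2$ for these terms, and $\sum_i\sigma_i^2\le S\sigma_*^2$,
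\begin{equation}
\langle\|\Pi A_2\Pi^T\|_F^2\rangle\le2q^2S\sigma_*^2/M^2=o(\sigma_*^2).
\end{equation}
Also $b^2=O(1/E)=O(\sigma_*^2/M)$. Hence $\Pi A\Pi^T$ differs from $A_1$ by $o(\sigma_*)$ in norm, in probability. Projection cannot increase singular values. With probability tending to one, $A$ therefore has $q$ singular values above $s=(1-\eta)\sigma_*$.

Run the recursion with this $s$. Then $(1+\eta)^R\ge e^{\gamma\ell}/2$, and Eq.~(\ref{q}) gives $X_0/\sqrt M\to\infty$. With $a=(X_0/\sqrt M)^{1/2}$, both bounds in Eq.~(\ref{perf}) tend to zero. This completes the proof of ii).

One consequence is free of statistical assumptions about the enclosure. Suppose that a sensor must detect \emph{every} reciprocal change with $\|A\|\ge\sigma$ at a given frequency, with both error probabilities at most $\delta$. It then succeeds on average for Eq.~(\ref{model}) with $r=1$ and $B=0$, so i) applies. Conversely, Eq.~(\ref{perf}) with $q=1$, $s=\sigma$ and small $\eta$ shows that $E=(1+\epsilon)(M\ln M)/2\sigma^2$ suffices for large $M$. The worst-case energy is thus
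\begin{equation}
E_{\min}=[1+o(1)]\,\frac{M\ln M}{2\sigma^2}.
\end{equation}

We can now compare the sensors for a point scatterer with $B=0$. An open-loop sensor with one source and one separate receiver, as in Ref.~\cite{Taddese09}, sees a matrix element of mean square $\sigma^2/[M(M+1)]$. By Eq.~(\ref{H}) it needs an energy at least of order $M^2/\sigma^2$. With all $M$ ports, any open-loop method needs at least order $M^{3/2}/\sigma^2$. This includes the LE with any amplification window, scattering fidelity, and measurement of the full matrix. The recursive sensor saves a further factor of order $\sqrt M/\ln M$, and iv) shows that this saving disappears when the incoming and outgoing wavefronts are unrelated.

The memory in Eq.~(\ref{rec}) also matters. Ordinary iterative time reversal, $x_n=\sqrt h\,y_{n-1}^*$, multiplies the intensity in the scatterer's mode by $h\sigma^2$ per shot, at a cost $hM$ while noise dominates the record. Its growth rate per unit energy is $\ln(h\sigma^2)/(hM)\le\sigma^2/(eM)$. The rate of Eq.~(\ref{rec}) with $s=\sigma$ is $(\sigma^2/M)\ln(1+\eta)/\eta$. As $\eta\to0$ this is larger by a factor $e$, and it meets the limit set by Eq.~(\ref{speed}).

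These results have a definite scope. The baseline is assumed known, and the energy of its calibration is not counted. The enclosure is static during a run, feedback acts between shots, and the sensor is tuned to a design strength. The constants $c$ and $C$ have not been optimized, so Eq.~(\ref{Emin}) does not give the gain for a particular small array. For fixed $M$ and $\delta$, including the single-channel case, feedback can save at most a constant factor. This follows from i) and iii), because $\sum_i(e^{z_i}-1)\le e^S-1$.

In conclusion, an unknown perturbation of a lossy chaotic enclosure can be detected when the quantity $\Xi$ of Eq.~(\ref{Xi}) is large, and cannot be detected by any sensor when it is small. Preset waveforms realize only the linear term of its exponential. A time-reversal mirror with a register of $M$ complex numbers realizes the whole exponential, and for large $M$ it detects a small scatterer with the least possible energy to leading order.

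\end{document}
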